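# Tight running times for $\ell_q$-norm load balancing with many machines

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of assigning jobs to $m$ identical machines so as to minimize $\sum_i C_i^q$, where $C_i$ is the load of machine $i$ and $q>1$ is fixed. Chen, Tao and Verschae gave a $(1+\epsilon)$-approximation algorithm with running time $2^{\tilde O(\sqrt{1/\epsilon})}+n^{O(1)}$. They showed that it is essentially optimal when $m$ is about $\sqrt{1/\epsilon}$, and asked for the right running time when $m=\Theta(\epsilon^{-\theta})$ with $\theta\in(1/2,1]$.

We answer this question with a deterministic algorithm that runs in time $2^{\tilde O(1/(\epsilon m))}\cdot|I|^{O(1)}$. For $\theta\in(1/2,1)$ the exponent drops from $\epsilon^{-1/2}$ to $\epsilon^{-(1-\theta)}$, and we show that the new power of $1/\epsilon$ is optimal under the exponential time hypothesis (ETH). For $\theta=1$ the algorithm runs in polynomial time. The main tool is a lemma on integer cones, proved with the reverse Minkowski theorem, that replaces a quadratic number of integrality constraints by a nearly linear number.

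**Keywords:** Approximation schemes, load balancing, integer cones, exponential time hypothesis.

## 1 Introduction

An instance $I$ of $P||\sum_iC_i^q$ consists of $n$ jobs with sizes $p_j>0$ and $m$ identical machines. A schedule places each job on one machine. Its cost is the sum of the $q$-th powers of the machine loads, for a constant $q>1$. The problem is strongly NP-hard. Alon et al. [1] gave an efficient approximation scheme, and Jansen, Klein and Verschae [10] reduced its dependence on $\epsilon$ to $2^{\tilde O(1/\epsilon)}$.

Chen, Tao and Verschae [5] then obtained $2^{\tilde O(\sqrt{1/\epsilon})}$, together with a nearly matching lower bound under ETH. They also observed that the difficulty depends on $m$. Time $(1/\epsilon)^{O(m)}$ suffices for $m\le\sqrt{1/\epsilon}$, and polynomial time suffices for $m=\Omega(\epsilon^{-1}\log^2(1/\epsilon))$. They left the range between these two regimes open, and we know of no later progress on it.

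**Contribution Overview.** Theorem 1 gives a $(1+\epsilon)$-approximation in time
$$2^{\tilde O(1/(\epsilon m))}\cdot|I|^{O(1)},$$
where $|I|$ is the encoding length. The $\tilde O$ hides only logarithms of its own argument. Theorem 2 shows that the exponent is essentially optimal. For $m=\Theta(\epsilon^{-\theta})$ the dependence on $\epsilon$ is now as follows.

| Range | Chen, Tao and Verschae [5] | This paper |
|---|---|---|
| $0<\theta\le 1/2$ | $2^{\tilde O(\epsilon^{-\theta})}$, tight | unchanged |
| $1/2<\theta<1$ | $2^{\tilde O(\epsilon^{-1/2})}$, tightness open | $2^{\tilde O(\epsilon^{-(1-\theta)})}$, tight |
| $\theta=1$ | $2^{\tilde O(\epsilon^{-1/2})}$, tightness open | polynomial |
| $\theta>1$ | polynomial | polynomial |

"Tight" means that ETH forbids lowering the power of $1/\epsilon$ in the exponent by any constant. Thus the exponent is $\min\{m,1/(\epsilon m)\}$, up to factors $\epsilon^{-o(1)}$.

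Our running time is polynomial in $|I|$ and $1/\epsilon$ already when $m\ge \epsilon^{-1}/\log^{1-\gamma}(1/\epsilon)$, for any fixed $\gamma>0$. We obtain no improvement at $m\approx\sqrt{1/\epsilon}$, where the lower bound of [5] applies, and we have not optimized logarithmic factors.

**Technical Contribution.** Scale the average load to 1. We achieve *additive* error $\tilde O(1/K)$, summed over all machines, in time $2^{\tilde O(K)}|I|^{O(1)}$. Neither the error nor the exponent depends on $m$.

The first ingredient is a rounding procedure that works at the precisions $1/N$, for $N$ a power of two between $K$ and about $m$. At precision $1/N$ it changes only $\tilde O(N)$ machines, each at cost $O(1/N^2)$. This combines the iterated rounding of Karmarkar and Karp [13] with an idea from [5]: a sorted reassignment of similar jobs causes no first-order loss. In the end, $\tilde O(K)$ machines are still fractional.

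The main difficulty is to guarantee that these last machines can be scheduled integrally at precision $1/K$. We describe each machine by a binary tree of merges of rounded sizes. Requiring an integral count for every kind of merge would give the guarantee, but it needs about $K^2$ integer variables. Lemma 7 shows that $\tilde O(K)$ integrality constraints suffice, after $\tilde O(K)$ bits have been guessed. That lemma concerns arbitrary sets of short integer vectors and does not involve scheduling.

The lower bound is a short padding argument. Its hardness comes from [5].

**Related Work.** Mixed-integer programs with few integer variables were used for approximation schemes by Jansen [8]. Merging rounded jobs appears in Berndt et al. [3]. Binary merge trees with rounded sums, which we use, appear in Jansen's recent $2^{O(\epsilon^{-1}\log(1/\epsilon))}$ scheme for makespan [9].

Additive schemes for makespan and related objectives are due to Buchem et al. [4] and to Jansen, Ohnesorge and Schumacher [11]. The latter paper also optimizes over integer cones, in time doubly exponential in the dimension. Paat, Schlöter and Weismantel [16] study how many integrality constraints an integer program needs, in terms of subdeterminants.

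Our proof of Lemma 7 selects vectors greedily by the return probability of a lazy random walk, as in the inverse Littlewood–Offord theory of Tao and Vu [18]. The passage from the reverse Minkowski theorem to covering bounds follows Dadush and Regev [6] and Regev and Stephens-Davidowitz [17].

## 2 Approximation scheme

Constants may depend on $q$. We write $\tilde O(k)$ for $O(k\log^c(k+2))$ with a constant $c$. In error terms, $\tilde O(1/K)$ means $O(K^{-1}\log^cK)$.

**Theorem 1.** *There is a deterministic algorithm that, given $\epsilon>0$ and an instance $I$ of $P||\sum_iC_i^q$ with $m$ machines, returns a $(1+\epsilon)$-approximate schedule in time $2^{\tilde O(1/(\epsilon m))}\cdot|I|^{O(1)}$.*

We use one algorithm of [5] as a subroutine. Their dynamic program $\mathrm{AL}_1$ [5, Appendix A.1] returns a $(1+\epsilon)$-approximation in time $(m/\epsilon)^{O(m)}+|I|^{O(1)}$. Running it for $m\le\sqrt{1/\epsilon}$, and Theorem 1 otherwise, recovers their bound for all $m$.

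The following facts are standard (cf. [1]) and are proved in Appendix A. We write $p(S)$ for the total size of a set $S$ of jobs.

**Lemma 1.**

- (a) *If a job is at least as large as the average load, then any schedule can be changed in polynomial time, without raising its cost, so that this job is alone on its machine.*
- (b) *In an optimal schedule, let $S,S'$ be possibly empty sets of jobs on machines of loads $L,L'$. If $p(S)<p(S')$, then $L-p(S)\ge L'-p(S')$.*
- (c) *If the average load is 1 and all $p_j\le1$, then all loads of an optimal schedule lie in $[1/2,2]$.*

Theorem 1 follows from an additive guarantee.

**Lemma 2.** *Let $K$ be a sufficiently large power of two and let $U\ge nK$ be an integer. Suppose that $\sum_jp_j=m$ and that every $p_j\in(0,1]$ is a multiple of $1/U$. Then a schedule of cost at most $\mathrm{OPT}+\tilde O(1/K)$ can be computed in time $2^{\tilde O(K)}U^{O(1)}$.*

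*Proof of Theorem 1.* While some job is at least as large as the current average load, give it its own machine and remove both. This is optimal by Lemma 1(a), and it never increases the average load. If no job or only one machine remains, we are done.

Otherwise, scale the remaining average load to 1. Every removed job then has size at least 1. By convexity, the original instance has optimum at least $m$, so additive error $\epsilon m$ is enough.

Put $U=K\lceil q\rceil n^{\lceil q\rceil}$. Round each remaining size up or down to a multiple of $1/U$, keeping the total fixed. All loads are at most $n$, so the cost of every schedule changes by at most $qn^q/U\le1/K$. Jobs rounded to zero can be placed anywhere. Now apply Lemma 2 with $K=\tilde O(1+1/(\epsilon m))$ large enough that the total error is at most $\epsilon m$. ∎

The rest of this section proves Lemma 2. Write $f(L)=L^q$. For $L,\mu\in[1/4,4]$, Taylor's theorem gives
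$$0\le f(L)-\big[f(\mu)+f'(\mu)(L-\mu)\big]\le O\big((L-\mu)^2\big).\tag{1}$$
We call the bracketed expression the cost *linearized at* $\mu$.

### 2.1 Labels and fractional solutions

Let $N$ be a power of two. For $s\in[2^e,2^{e+1})$, let $\langle s\rangle_N$ be $s$ rounded down to a multiple of $2^e/N$, and put $\langle0\rangle_N=0$. Then
$$\langle s\rangle_N\le s\le(1+1/N)\langle s\rangle_N.$$
A job is *large* if $p_j\ge1/K$, and *small* otherwise. For $N\ge K$, the value $\langle p_j\rangle_N$ determines $\langle p_j\rangle_K$ and whether $j$ is large.

**Labels and trees.** A *label* $\ell$ consists of:

- a *target* $\lambda\in[1/2,2]$ that is a multiple of $1/K$;
- a multiset $\nu$ of numbers $\langle s\rangle_K$ with $s\in[1/K,1]$, whose sum is at most 2;
- a flag, *regular* or *exceptional*.

There are $2^{\tilde O(K)}$ labels. Pad $\nu$ with zeros to $2K$ entries, and write these in sorted order on the leaves of a complete binary tree of height $H=\log_2(2K)$. An inner node whose children have values $s,s'$ receives the value $\langle s+s'\rangle_K$. A node of height $t$ and value $s$ has *type* $(\lambda,t,s)$. There are $K^{O(1)}$ types.

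Suppose that every nonzero leaf receives a job with that rounded size. By induction on the height, the set $S$ of jobs below a node of value $s$ satisfies
$$s\le p(S)\le(1+1/K)^{H+1}s=s+O(K^{-1}\log K).\tag{2}$$

**Frames and solutions.** Let $D=\lceil c_0K\log^3K\rceil$ for a sufficiently large constant $c_0$. A *frame* is a set $\mathcal T$ of at most $D$ types, together with a target $\lambda_0$. There are $2^{\tilde O(K)}$ frames.

Fix a frame and a job set $J$. A *configuration* $C$ is a label together with a multiset of jobs from $J$, subject to three conditions:

- all nodes of the label's tree have types in $\mathcal T$;
- the rounded sizes $\langle p_j\rangle_K$ of the large jobs of $C$ form the multiset $\nu$;
- $C$ contains small jobs only if $\lambda\in\{\lambda_0,\lambda_0+1/K\}$.

Let $L(C)$ be the total size of the jobs of $C$. A *solution* for $J$ is a finitely supported vector $x\ge0$, indexed by configurations, that covers every job exactly once, counting multiplicities. We use the following terms.

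- The number of machines of $x$ is $|x|=\sum_Cx_C$.
- Its cost is $\operatorname{cost}(x)=\sum_Cx_Cf(L(C))$.
- Its *width* is the maximum of $|L(C)-\lambda(C)|$ over its support.
- Its *label weights* are the sums of $x_C$ over the configurations with each label.

An integral solution is an ordinary schedule with labeled machines. All solutions below have width at most $3/K$, so their loads lie in $[1/4,3]$.

**Observation 1.** *Suppose that a finite set of pairs $(p,r)$ satisfies $p<p'\Rightarrow r\ge r'$. If $\langle p\rangle_N$ takes $n_1$ values and $\lfloor Nr\rfloor$ takes $n_2$ values on this set, then $(\langle p\rangle_N,\lfloor Nr\rfloor)$ takes at most $n_1+n_2$ values.*

Indeed, the pairs can be ordered so that both coordinates are monotone.

**Lemma 3.** *For some frame, an optimal schedule is an integral solution of width at most $1/K$.*

*Proof.* Give a machine of load $L$ the target $\lfloor KL\rfloor/K$, the multiset of its rounded large sizes, and the regular flag. This is a label by Lemma 1(c).

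Let $\lambda_0$ be the least target. By Lemma 1(b) with $S=\emptyset$, a machine with a small job exceeds the minimum load by less than $1/K$. Its target is therefore $\lambda_0$ or $\lambda_0+1/K$.

It remains to count types. For each node of each tree, consider the pair $(p(S),L-p(S))$, where $S$ is the set of jobs below the node. By Lemma 1(b) and Observation 1, these pairs have $O(K\log K)$ rounded values at precision $1/K$. Each rounded pair is compatible with $O(1)$ targets, with $H+1$ heights, and, by (2), with $O(\log K)$ node values. Hence $O(K\log^3K)$ types occur. ∎

### 2.2 Rounding at one precision

Throughout this subsection, $N\ge16K$ is a power of two. We redistribute small jobs as follows.

**Observation 2.** *Place jobs of sizes less than $\eta$ and total size $V>0$ consecutively around a circle of circumference $V$, and mark their initial points. Let a half-open arc of length $v$, which may wind several times, collect each job as often as it covers the job's mark. Then:*

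- *the collected size differs from $v$ by less than $\eta$;*
- *if the arc starts at a uniformly random point, each job is collected $v/V$ times in expectation, so the expected collected size is $v$;*
- *consecutive arcs of total length $V$ partition the jobs.*

For the first item, note that the collected jobs fill the arc obtained by moving both endpoints forward to the next mark. The other two items are immediate.

To *glue $J$ at level $N$*, repeatedly replace two jobs smaller than $1/N$ by their union, until at most one such job remains. Glued jobs have size less than $2/N$, so they are still small.

**Lemma 4.** *If $J$ has a solution $x$ of width $\omega$, then the glued job set has a solution with the same label weights, width at most $\omega+2/N$, and cost at most $\operatorname{cost}(x)+O(|x|/N^2)$. If $x$ is integral, the new solution can be chosen integral.*

*Proof.* Let $v_C$ be the total size of the jobs smaller than $1/N$ in $C$. Place the jobs that result from gluing these jobs on a circle. Its circumference is $\sum_Cx_Cv_C$.

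In each $C$, replace the jobs smaller than $1/N$ by those collected by a random arc of length $v_C$, and distribute the weight $x_C$ accordingly. Every new job is covered exactly once. Each load changes by less than $2/N$, and the change has mean zero. The cost bound follows from (1).

If $x$ is integral, use consecutive arcs with one common random starting point. Choose an outcome whose cost is at most the expectation. ∎

The *window* of a configuration is $\mu(C)=\lfloor NL(C)\rfloor/N$. The *class* of a job is $\langle p_j\rangle_N$. A *cell* is a pair consisting of a window and a class. A solution *occupies* a cell if some configuration in its support has that window and contains a job of that class.

**Lemma 5.** *Let $J$ contain at most one job smaller than $1/N$, and let $\omega\le3/K$. Suppose that $x$ has minimum cost among the solutions of width at most $\omega$ with given label weights. Then $x$ occupies $O(N\log^3N)$ cells. The same holds if $x$ is integral and has minimum cost among the integral such solutions.*

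*Proof.* Consider the pairs $(j,C)$ with $j\in C$ and $x_C>0$. Group those with $j$ large by the leaf type $(\lambda(C),0,\langle p_j\rangle_K)$. Group those with $j$ small by $\lambda(C)$. There are at most $D$ groups of the first kind and two of the second.

We claim that within a group
$$p_j<p_{j'}\ \Longrightarrow\ L(C)-p_j\ge L(C')-p_{j'}.$$
If this fails, then $C\ne C'$. Exchange $j$ and $j'$ on a weight $\min\{x_C,x_{C'}\}$ of the two configurations. This preserves labels, coverage and integrality. The two new loads have the same sum as the old ones and lie strictly between them. Since the targets agree, the width does not increase. The cost strictly decreases, which is a contradiction.

Within a group, $L(C)-p_j$ ranges over an interval of length $O(1/K)$. A group of large jobs contains at most $N/K$ classes, and a group of small jobs contains $O(N\log N)$ classes. By Observation 1, the total number of pairs $(\langle p_j\rangle_N,\lfloor N(L(C)-p_j)\rfloor)$ is
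$$O(DN/K+N\log N)=O(N\log^3N).$$
Each such pair is compatible with $O(1)$ windows. ∎

For $C$ in the support of $x$, define the *profile* $\chi(C)$. It has one coordinate for each occupied cell, counting the jobs of $C$ in that cell. It also has one coordinate for each window in use, indicating whether this window is $\mu(C)$. Under the hypotheses of Lemma 5, profiles have dimension $O(N\log^3N)$.

**Lemma 6.** *Let $x$ be a solution for $J$ of width $\omega$. Let $x'\ge0$ satisfy $\operatorname{supp}x'\subseteq\operatorname{supp}x$ and $\sum_Cx'_C\chi(C)=\sum_Cx_C\chi(C)$. Then $J$ has a solution $x''$ with the label weights of $x'$, width at most $\omega+3/N$, and cost at most $\operatorname{cost}(x)+O(|x|/N^2)$. Moreover:*

- (a) *if $x'$ is integral, $x''$ can be chosen integral;*
- (b) *in general, $x''$ can be chosen as the sum of an integral solution for a subset of $J$, computable in polynomial time from $x'$, and a solution for the other jobs with at most $2|\operatorname{supp}x'|$ machines.*

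*Proof.* Treat each $C$ as a template with one slot per job. A slot may receive any job of the same class. Any such filling preserves the label and changes the load by at most $L(C)/N\le3/N$.

Linearize the cost of each filled template at the template's original window. By (1), it suffices to fill the templates, with weights $x'$, so that the linearized cost is at most that of $x$. The total weight of every window is the same in $x$ and $x'$. So we only need to control
$$\sum_{j,\mu}f'(\mu)\,p_j\,y_{j\mu},\tag{3}$$
where $y_{j\mu}$ is the amount of job $j$ sent to window $\mu$.

For each class this is a transportation problem. Jobs have supply 1, and the demand of a cell is its total number of slots. The solution $x$ gives a feasible transport.

Lay out the jobs of the class as unit intervals, in order of nonincreasing size. On the same line, lay out the cells as intervals whose lengths are their demands, in order of increasing $\mu$. Since $f'$ is increasing, the rearrangement inequality shows that the overlaps of these intervals form a transport that minimizes (3). We use this transport.

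If $x'$ is integral, so are the demands. Each cell then receives whole jobs, which we put into its slots arbitrarily. This proves (a).

For (b), take $k_C=\max\{0,\lfloor x'_C\rfloor-1\}$ integral copies of each template. Suppose that these copies contain $k\ge1$ slots of a cell with demand $d$. Whenever $k_C\ge1$, weight at least 1 of $C$ is left over, so $k\le d-1$. An interval of length $d$ contains more than $d-2\ge k-1$ whole jobs. Hence it contains at least $k$ whole jobs, and we can fill these slots.

In every cell, the remaining supply equals the remaining demand. Distribute the leftover weight $x'_C-k_C<2$ of each template by filling its slots independently at random, in proportion to the remaining supply of their cells. This covers every remaining job exactly once and realizes the chosen transport. ∎

We will apply these lemmas at the *levels* $N=N_1,N_1/2,\dots,16K$, where $N_1$ is the least power of two that is at least $\max\{m,16K\}$. Summing over the levels gives
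$$\sum_N\frac5N<\frac1K,\qquad\sum_N\frac{\tilde O(N)}{N^2}=\tilde O(1/K).\tag{4}$$

### 2.3 Integer cones with few integrality constraints

For a finite set $\mathcal M$ of vectors, let $\operatorname{intcone}(\mathcal M)$ be the set of its nonnegative integer combinations. The next lemma is our main tool. It is proved in Appendix B.

**Lemma 7.** *For every $D\ge2$ there is an integer $R=O(\log^3D)$ with the following property. Given $\mathcal M\subseteq\{-2,\dots,2\}^D$ with $|\mathcal M|\le D^2$, one can list in time $2^{O(D\log^2D)}$ a family of triples $(B,\mathcal M',w)$, where*
$$B\subseteq\mathcal M'\subseteq\mathcal M,\qquad |B|=O(D\log D),\qquad w_a\in\{-1,0,1\}^B\quad(a\in\mathcal M').$$
*For every $\mathcal M^*\subseteq\mathcal M$, some listed triple satisfies both of the following.*

- (i) $B\subseteq\mathcal M^*\subseteq\mathcal M'$.
- (ii) *If $y\in\mathbb R_{\ge0}^{\mathcal M'}$ satisfies $\sum_ay_aw_a\in\mathbb Z^B$ and $y_b\ge R$ for all $b\in B$, then $\sum_ay_aa\in\operatorname{intcone}(\mathcal M')$.*

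We apply the lemma to the *merges* of a frame. These are the vectors
$$e_{(\lambda,t+1,\langle s+s'\rangle_K)}-e_{(\lambda,t,s)}-e_{(\lambda,t,s')}\in\mathbb Z^{\mathcal T}$$
whose three types lie in $\mathcal T$. Let $\mathcal M$ be the set of merges. The two child types determine the merge, so $|\mathcal M|\le D^2$.

For a label $\ell$, let $\#_a(\ell)$ be the number of inner nodes of its tree at which the merge $a$ occurs. Put
$$\partial(\ell)=\sum_a\#_a(\ell)\,a=e_{\text{type of the root}}-\sum_{\text{leaves}}e_{\text{type of the leaf}}.$$
We evaluate functions of labels on a configuration through its label.

**Lemma 8.** *Let $x$ be a solution for $J$ of width at most $3/K$ such that $\sum_Cx_C\partial(C)\in\operatorname{intcone}(\mathcal M)$. Then $|x|$ is an integer, and $J$ has a schedule on $|x|$ machines of cost at most $\operatorname{cost}(x)+O(|x|K^{-2}\log^2K)$.*

*Proof.* Take a multiset of merges whose sum is $\sum_Cx_C\partial(C)$. This vector vanishes at heights $1,\dots,H-1$. So each type at these heights is produced as often as it is consumed, and the merges can be joined into complete binary trees.

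Each tree has a single target, and (2) applies to it. The number of roots of each type, and of leaves of each type, equals the corresponding weighted count in $x$. In particular there are $|x|$ trees. Each tree becomes one machine.

The solution $x$ transports the large jobs fractionally to the nonzero leaf types, and the demands are integers. By integrality of the transportation polytope, we can assign the large jobs to leaves of their rounded sizes without increasing $\sum f'(\lambda)p_j$.

Next, fix a root type $(\lambda,H,s)$. Among the configurations with this root type, let $v$ be the $x$-weighted average of the total size of small jobs. By (2) and the width bound,
$$v=\lambda-s\pm O(K^{-1}\log K).$$
Give every tree with this root type an arc of length $v$. The arc lengths of all trees add up to the total size of the small jobs. Assign the small jobs by Observation 2, using consecutive arcs with a random starting point.

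Every load is now within $O(K^{-1}\log K)$ of its target. For each target, the number of machines and the expected total size of small jobs are the same as in $x$. Hence the expected cost, linearized at the targets, is at most that of $x$. The claim follows from (1). ∎

### 2.4 A structured near-optimal schedule

Lemma 7(ii) requires each merge in $B$ to occur at least $R$ times. We arrange this with the theorem of Eisenbrand and Shmonin [7]: if $X\subseteq\mathbb Z^d$ is finite with entries bounded by $M$ in absolute value, then every point of $\operatorname{intcone}(X)$ has a representation using at most $2d\log_2(4dM)$ vectors of $X$.

**Lemma 9.** *There is a bound $E=\tilde O(K)$ such that, for some frame, the instance has an integral solution $x^\circ$ on $m$ machines with the following properties:*

- *its width is at most $2/K$ and its cost is at most $\mathrm{OPT}+\tilde O(1/K)$;*
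- *at most $E$ machines are exceptional;*
- *every regular label that is used is used by at least $R$ machines.*

*Proof.* Start from Lemma 3 with all machines active, and go through the levels in decreasing order. At the start of level $N$ there will be $\tilde O(N)$ active machines, forming an integral solution of width at most $1/K+5/N$. This holds at level $N_1$.

At level $N$, glue the jobs of the active machines and apply Lemma 4. Replace the result by a cheapest integral solution $x$ with the same label weights and width at most $1/K+7/N$.

By Lemma 5, the profiles of $x$ have dimension $O(N\log^3N)$. Their entries are at most $3N+1$. By [7], there is an integral $x'$ with the same total profile, whose support lies in that of $x$ and has size $\tilde O(N)$. Apply Lemma 6(a) to $x'$.

Deactivate all machines obtained from templates $C$ with $x'_C\ge R$. At most $R\,|\operatorname{supp}x'|=\tilde O(N)$ machines remain active, and the width is at most $1/K+10/N$. This is the invariant for the next level. The cost has increased by $\tilde O(N)/N^2$.

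After the last level, flag the $\tilde O(K)$ active machines as exceptional, and undo all gluing. The bounds on width and cost follow from (4). ∎

### 2.5 The algorithm

The algorithm runs the following steps for every choice in Step 1 and returns the cheapest schedule found. Appendix A explains how the linear and mixed-integer programs are solved.

**Step 1: guessing.** Choose a frame, a triple $(B,\mathcal M',w)$ from the list of Lemma 7, and a vector $g\in\mathbb Z^{\mathcal T}$. We require that $\|g\|_\infty\le2KE$ and that the coordinates of $g$ at height $H$ sum to at most $E$.

A label is *allowed* if it is exceptional, or if it is regular and all its merges lie in $\mathcal M'$. For allowed labels define
$$\psi(\ell)=\begin{cases}\big(\sum_a\#_a(\ell)w_a,\ (\#_b(\ell))_{b\in B},\ 0\big)&\text{if $\ell$ is regular},\\[2pt] \big(0,\ 0,\ \partial(\ell)\big)&\text{if $\ell$ is exceptional}.\end{cases}$$
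This integer vector has $\tilde O(K)$ coordinates.

**Step 2: a mixed-integer program.** Minimize the cost over all solutions $x$ with allowed labels, $m$ machines and width at most $2/K$, subject to
$$\sum_Cx_C\psi(C)=(z,z',g),\qquad z,z'\in\mathbb Z^B,\qquad z'_b\ge R\ \ (b\in B).\tag{5}$$
Only $z$ and $z'$ are integer variables. If the program is infeasible, discard this guess. Otherwise, fix the optimal $z$ and $z'$.

**Step 3: rounding.** Initially no machine is fixed. At each level $N$, in decreasing order, do the following.

1. Glue the remaining jobs at level $N$.
2. Solve a linear program for a cheapest solution $x$ for these jobs. It must use the remaining number of machines and allowed labels, and have width at most $2/K+7/N$. Its $\psi$-total plus that of the fixed machines must equal $(z,z',g)$.
3. Compute a basic solution $x'\ge0$, supported within $\operatorname{supp}x$, with the same totals of $\chi$ and $\psi$ as $x$.
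4. Apply Lemma 6(b), and fix the machines of the integral part.

**Step 4: finishing.** Release all fixed exceptional machines. For each $b\in B$, also release $R$ fixed regular machines with $\#_b\ge1$, or all of them if there are fewer. Let $\bar m$ be the number of machines that are now not fixed. Schedule all jobs that are not on fixed machines on these $\bar m$ machines, using $\mathrm{AL}_1$ with accuracy $1/(K\bar m)$. Finally, undo the gluing.

*Proof of Lemma 2.* We first analyze Step 3 for any guess that survives Step 2. The invariant at the start of level $N$ is that the remaining jobs have a solution with:

- $\tilde O(N)$ machines;
- allowed labels and the required $\psi$-total;
- width at most $2/K+5/N$.

Step 2 provides this at level $N_1$. Given the invariant, Lemma 4 shows that the linear program is feasible, with a cost increase of $\tilde O(N)/N^2$.

All constraints of that program, other than coverage and width, depend only on label weights. So Lemma 5 applies to its optimum. Thus $(\chi,\psi)$ has $\tilde O(N)$ coordinates, and $|\operatorname{supp}x'|=\tilde O(N)$.

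Lemma 6(b) preserves the label weights of $x'$, and hence the $\psi$-total. It leaves $\tilde O(N)$ machines unfixed, with width at most $2/K+10/N$, and adds $\tilde O(N)/N^2$ to the cost. This restores the invariant.

By (4), after Step 3 the fixed machines can be completed by a fractional solution on $\tilde O(K)$ machines. The combined solution satisfies (5) and has width at most $3/K$. Its cost exceeds the optimum of Step 2 by at most $\tilde O(1/K)$.

The total weight of exceptional labels equals the sum of the height-$H$ coordinates of $g$, which is at most $E$. Step 4 therefore releases at most $E+R|B|$ machines, and $\bar m=\tilde O(K)$.

*Running time.* There are $2^{\tilde O(K)}$ guesses. Every program has size $2^{\tilde O(K)}U^{O(1)}$ and at most $2|B|=\tilde O(K)$ integer variables. The call to $\mathrm{AL}_1$ takes time $2^{\tilde O(K)}+U^{O(1)}$. The total is $2^{\tilde O(K)}U^{O(1)}$.

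*Cost.* Consider the following guess. Take the frame and the solution $x^\circ$ of Lemma 9. Let $\mathcal M^*$ be the set of merges that occur in regular labels of $x^\circ$, and take the triple that Lemma 7 provides for $\mathcal M^*$. Let $g$ be the sum of $\partial$ over the exceptional machines of $x^\circ$. Then $g\in\operatorname{intcone}(\mathcal M)$.

Since $\mathcal M^*\subseteq\mathcal M'$, all labels of $x^\circ$ are allowed. Since $B\subseteq\mathcal M^*$, every $b\in B$ occurs at least $R$ times on regular machines. So $x^\circ$ is feasible in Step 2, and the optimum there is at most $\mathrm{OPT}+\tilde O(1/K)$.

Let $\bar x$ consist of the released machines and the fractional solution left by Step 3. For $a\in\mathcal M'$, put
$$y_a=\sum_{C\text{ regular}}\bar x_C\,\#_a(C).$$
The vector $\sum_ay_aw_a$ equals $z$ minus the contributions of the machines that are still fixed, so it is integral. The release rule and $z'_b\ge R$ give $y_b\ge R$ for all $b\in B$. All exceptional weight belongs to $\bar x$. Lemma 7(ii) therefore yields
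$$\sum_C\bar x_C\,\partial(C)=\sum_ay_aa+g\in\operatorname{intcone}(\mathcal M).$$

By Lemma 8, the instance passed to $\mathrm{AL}_1$ has optimum at most $\operatorname{cost}(\bar x)+\tilde O(1/K)$. This optimum is $O(\bar m)$, so $\mathrm{AL}_1$ loses only a further $O(1/K)$. Adding the fixed machines gives a schedule of cost at most $\mathrm{OPT}+\tilde O(1/K)$. ∎

## 3 Lower Bound

We now show that the exponent in Theorem 1 is essentially optimal throughout the range left open in [5].

**Theorem 2.** *Fix $q>1$, a rational $\theta\in(1/2,1)$, and $\delta\in(0,1-\theta)$. Under ETH, no algorithm computes a $(1+\epsilon)$-approximation for all $\epsilon$ and all instances with $m=\lceil\epsilon^{-\theta}\rceil$ in time $2^{O(\epsilon^{-(1-\theta-\delta)})}|I|^{O(1)}$.*

We rely on [5, Theorem 2]. Under ETH, for no constant $\gamma>0$ is there a $(1+\eta)$-approximation scheme for $P||\sum_iC_i^q$ with running time $2^{O(\eta^{-(1/2-\gamma)})}+|I|^{O(1)}$. The hard instances there have polynomially bounded half-integral sizes, so $n^{O(1)}$ and $|I|^{O(1)}$ are interchangeable.

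*Proof.* Suppose that such an algorithm $\mathcal A$ exists. Choose a rational $\gamma>0$ with
$$\Big(\frac12+\gamma\Big)\frac{1-\theta-\delta}{1-\theta}\le\frac12-\gamma.\tag{6}$$
Take any instance and any accuracy $\eta\in(0,1)$. As in the proof of Theorem 1, we may assume that the average load is 1 and that all $p_j\le1$. Let $m_0$ be the number of machines. Then $\mathrm{OPT}\ge m_0$.

If $m_0\le\eta^{-(1/2-\gamma)}$, run $\mathrm{AL}_1$. If $m_0\ge\eta^{-(1/2+\gamma)}$, use Theorem 1. Both take time $2^{\tilde O(\eta^{-(1/2-\gamma)})}|I|^{O(1)}$.

In the remaining case, let $1/\epsilon$ be the least integer such that
$$2^{\lceil q\rceil+1}\epsilon^{1-\theta}\le\eta^{1/2+\gamma},$$
and put $m=\lceil\epsilon^{-\theta}\rceil$. Since $\theta>1/2$, we have $m\ge\epsilon^{-(1-\theta)}\ge m_0$. Add $m-m_0$ machines and $m-m_0$ jobs of size 1, and run $\mathcal A$.

By Lemma 1(c), the padded instance has optimum at most $2^qm$. The additive error of $\mathcal A$ is therefore at most
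$$2^q\epsilon m\le2^{q+1}\epsilon^{1-\theta}\le\eta^{1/2+\gamma}\le\eta m_0.$$
The average load is still 1. By Lemma 1(a), we can isolate and remove the added jobs one at a time, together with their machines, without increasing the additive error. The result is a $(1+\eta)$-approximation for the original instance. By (6), this takes time $2^{O(\eta^{-(1/2-\gamma)})}|I|^{O(1)}$.

Using $ab\le a^2+b^2$, all three cases run in time $2^{O(\eta^{-(1/2-\gamma/2)})}+|I|^{O(1)}$. This contradicts [5, Theorem 2]. ∎

## A Omitted Proofs in Section 2 – Lemma 1 and Implementation

*Proof of Lemma 1.* We use one fact throughout. Replacing two loads by two others that have the same sum and lie between them does not increase the cost. The decrease is strict if the new loads lie strictly between the old ones.

(a) Suppose that the job, of size $p$, shares its machine with jobs of total size $a>0$. That machine is above average, so another machine has load $b<p$. Moving the other jobs there changes the loads from $(p+a,b)$ to $(p,a+b)$.

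(b) The claim is trivial for two sets on the same machine. For different machines, if it fails, exchanging $S$ and $S'$ puts both loads strictly between $L$ and $L'$.

(c) Suppose that some load exceeds 2. Another load is below 1, and removing any job from the first machine leaves more than 1. This contradicts (b) with $S=\emptyset$.

Now suppose that some load is below $1/2$. Another machine has load above 1, and hence at least two jobs. Removing its smallest job leaves more than $1/2$, which again contradicts (b). ∎

**Compact formulation.** Sort the jobs by size. For each allowed label, build an acyclic graph on the states $(j,k,L)$. Here $j$ is the current job, $k$ counts the large jobs already taken, and $L\in[0,3]$ is the load, a multiple of $1/U$.

An arc either advances to the next job or takes one more copy of job $j$. A small job may be taken if the target permits small jobs. A large job may be taken if its rounded size is the $(k+1)$-st smallest element of $\nu$. After the last job, a state has an arc to the sink if $k=|\nu|$ and $L$ satisfies the width bound. This arc has cost $f(L)$.

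Source–sink paths correspond to configurations, and each graph has size $U^{O(1)}$. Coverage, cost, $|x|$ and the $\psi$-total are all linear in the flow. The programs of Steps 2 and 3 therefore have size $2^{\tilde O(K)}U^{O(1)}$, and path decomposition yields solutions with support of that size.

A mixed-integer linear program with $d$ integer variables and encoding length $s$ can be solved in time $2^{O(d\log d)}s^{O(1)}$. This is due to Lenstra [14] and Kannan [12]; see also [8].

**Precision.** The values $f(L)$ may be irrational. In the programs we replace them, on the multiples of $1/U$ in $[1/4,4]$, by rational values with error at most $\kappa/U^2$.

The second differences of $f$ on this grid are $\Omega(1/U^2)$. So for a small constant $\kappa$, the new values are still strictly convex on the grid. This is the only property of the cost used in Lemma 5.

Each of the $O(1+\log m)$ optimizations loses $O(m/U^2)$. Since $U\ge nK\ge mK$, the total loss is $O(1/K)$. The final schedules are compared with precision $1/K$.

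## B Omitted Proofs in Section 2.3 – Proof of Lemma 7

For a discrete set $X$, write $\rho_s(X)=\sum_{x\in X}e^{-\pi\|x\|^2/s^2}$, where $\|\cdot\|$ is the Euclidean norm. We use the following published results.

**Reverse Minkowski theorem** [17]. If a lattice $\mathcal L$ has rank at most $k$, and every sublattice has determinant at least 1, then $\rho_{1/\tau}(\mathcal L)\le3/2$ for $\tau=10(\ln k+2)$.

**Standard lattice facts** [17, Section 2.1]. For every shift $c$, we have $\rho_s(\mathcal L+c)\le\rho_s(\mathcal L)$. If $\Gamma$ is a primitive sublattice of $\mathcal L$, then the projection of $\mathcal L$ orthogonal to $\Gamma$ is a lattice. Its determinant is $\det\mathcal L/\det\Gamma$, and its dual is $\mathcal L^*\cap\Gamma^\perp$.

**Vector rounding.** Let $v_i\in\mathbb R^k$ satisfy $\|v_i\|\le h$, and let $y_i$ be reals. Then there are $\hat y_i\in\{\lfloor y_i\rfloor,\lceil y_i\rceil\}$ with
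$$\Big\|\sum_i(y_i-\hat y_i)v_i\Big\|_\infty=O\big(h\sqrt{\log(k+1)}\big).$$
This is Banaszczyk's discrepancy bound [2], combined with the bound of Lovász, Spencer and Vesztergombi [15] on linear discrepancy in terms of hereditary discrepancy.

### B.1 Choosing $B$ and the representations

For $B\subseteq\mathcal M$, let $A$ be the matrix whose columns are the vectors of $B$. Let $\xi\in\{-1,0,1\}^B$ have independent coordinates, taking these values with probabilities $1/6$, $2/3$ and $1/6$. Put $\phi_B(a)=\Pr[A\xi=a]$.

**Claim 1.** *For all $\beta\in\mathbb R^B$ and $a\in\mathbb Z^D$,*
$$\mathbb E\big[e^{\langle\beta,\xi\rangle}\mathbf 1\{A\xi=a\}\big]\le e^{3\|\beta\|^2/2}\,\phi_B(0).$$

*Proof.* By Fourier inversion, the left side equals
$$\int_{[0,1]^D}e^{-2\pi i\langle t,a\rangle}\prod_{b\in B}\frac{2+\cosh(\beta_b+2\pi i\langle t,b\rangle)}{3}\,dt.$$
For real $\alpha$ and $\varphi$, put $u=\cosh\alpha-1\ge0$. Using $2+\cos\varphi\ge1$, we get
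$$\begin{aligned}|2+\cosh(\alpha+i\varphi)|^2&=(2+\cos\varphi)^2+4u\cos\varphi+2u+u^2\\&\le(2+\cos\varphi)^2(1+u)^6\\&\le(2+\cos\varphi)^2e^{3\alpha^2}.\end{aligned}$$
Hence the integrand has absolute value at most $e^{3\|\beta\|^2/2}\prod_b\frac{2+\cos(2\pi\langle t,b\rangle)}{3}$. The integral of this last product is $\phi_B(0)$. ∎

Taking $\beta=0$ shows that 0 is a most likely value of $A\xi$. There are at most $(4D^2+1)^D$ possible values, so
$$\phi_B(0)\ge(4D^2+1)^{-D}.$$
Call $a$ *popular* for $B$ if $\phi_B(a)\ge\phi_B(0)/4$. If $a\notin B$ is not popular, then
$$\phi_{B\cup\{a\}}(0)=\tfrac23\phi_B(0)+\tfrac13\phi_B(a)<\tfrac34\phi_B(0).$$
Given $\mathcal M^*$, start with $B=\emptyset$ and repeatedly add a vector of $\mathcal M^*\setminus B$ that is not popular. By the last two displays, this stops after $O(D\log D)$ steps. At that point every vector of $\mathcal M^*\setminus B$ is popular.

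**The list.** Enumerate all $B\subseteq\mathcal M$ up to this size. For each $B$, let $\mathcal M'$ consist of $B$ and the popular vectors of $\mathcal M$. The greedy choice above then satisfies (i).

For $b\in B$, put $w_b=e_b$. To define the other $w_a$, realize $\xi$ on $6^{|B|}$ equally likely outcomes. For $a\in\mathcal M'\setminus B$, number the outcomes with $A\xi=a$ as $0,\dots,n_a-1$. Given $\zeta\in[0,1)$, let $w_a$ be the value of $\xi$ at outcome $\lfloor\zeta n_a\rfloor$. In all cases $Aw_a=a$.

As $\zeta$ varies, at most $1+D^26^{|B|}$ different families $w$ arise, and we list them all. The whole list is produced in time $2^{O(D\log^2D)}$.

It remains to show that, for every $B$, some $\zeta$ gives (ii). Let $\zeta$ be uniformly random. For $a\in\mathcal M'\setminus B$, the vector $w_a$ is then distributed as $\xi$ conditioned on $A\xi=a$. Claim 1 and popularity give
$$\mathbb E\,e^{\langle\beta,w_a\rangle}\le4e^{3\|\beta\|^2/2}.\tag{7}$$

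### B.2 Splitting the lattice of relations

Let $\Lambda=\{v\in\mathbb Z^B:Av=0\}$. Put $\tau=10(\ln D^2+2)$ and $\sigma=7\tau$. Choose a sublattice $\Lambda'\subseteq\Lambda$ that minimizes
$$\det(\Lambda')/\sigma^{\operatorname{rank}\Lambda'},$$
with the convention $\det\{0\}=1$. The minimum exists because squared determinants are positive integers. A minimizer is primitive in $\Lambda$.

Let $W=\operatorname{span}\Lambda'$, and let $\Pi$ be the orthogonal projection onto $W^\perp$. These objects appear only in the analysis, and the algorithm never computes them.

Let $\Gamma\subseteq\Pi\Lambda$ be a sublattice of rank $r$. Its preimage in $\Lambda$ has rank $\operatorname{rank}\Lambda'+r$ and determinant $\det\Lambda'\cdot\det\Gamma$. Minimality gives $\det\Gamma\ge\sigma^r$.

Similarly, let $\Gamma$ be a primitive sublattice of rank $r$ of the dual $(\Lambda')^*$. Then $\Lambda'\cap\Gamma^\perp$ has rank $\operatorname{rank}\Lambda'-r$ and determinant $\det\Lambda'\cdot\det\Gamma$. Minimality gives $\det\Gamma\ge\sigma^{-r}$, and this bound extends to non-primitive sublattices.

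The reverse Minkowski theorem therefore applies to both $\sigma^{-1}\Pi\Lambda$ and $\sigma(\Lambda')^*$. With $s=\sigma\tau=O(\log^2D)$, it gives
$$\rho_7(\Pi\Lambda)\le\tfrac32,\qquad\rho_{1/s}\big((\Lambda')^*\big)\le\tfrac32.\tag{8}$$

**Claim 2.** *For some $\zeta$, every $a\in\mathcal M'$ satisfies $\|\Pi w_a\|\le h:=\sqrt{12\ln(7D^2)}$.*

*Proof.* For $a\in B$ we have $\|\Pi e_a\|\le1$. Let $a\notin B$ and $v\in W^\perp$. Applying (7) with $\beta=v/3$ and Markov's inequality gives
$$\Pr[\Pi w_a=v]\le4e^{-\|v\|^2/6}.$$
Any two possible values of $w_a$ differ by an element of $\Lambda$. So all values of $\Pi w_a$ lie in one coset $X$ of $\Pi\Lambda$. Since $1/12\ge\pi/49$, the shift inequality and (8) give
$$\Pr[\|\Pi w_a\|>h]\le4e^{-h^2/12}\sum_{v\in X}e^{-\|v\|^2/12}\le4e^{-h^2/12}\rho_7(X)\le\frac{6}{7D^2}.$$
A union bound over at most $D^2$ vectors finishes the proof. ∎

**Claim 3.** *For every $c\in W$, the coset $\Lambda'+c$ contains a point of $\ell_\infty$-norm at most $h':=s\sqrt{\ln(7D^2)}$.*

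*Proof.* Poisson summation gives
$$\rho_s(\Lambda'+c)=\frac{s^{\dim W}}{\det\Lambda'}\sum_{v\in(\Lambda')^*}e^{-\pi s^2\|v\|^2}\cos(2\pi\langle v,c\rangle).$$
By (8), the sum lies in $[1/2,3/2]$ for every $c\in W$.

Choose $Z\in\Lambda'+c$ with probability proportional to $e^{-\pi\|Z\|^2/s^2}$. For $\beta\in W$, completing the square gives
$$\mathbb E\,e^{2\pi\langle\beta,Z\rangle/s^2}=e^{\pi\|\beta\|^2/s^2}\,\frac{\rho_s(\Lambda'+c-\beta)}{\rho_s(\Lambda'+c)}\le3e^{\pi\|\beta\|^2/s^2}.$$
Take $\beta=\pm h'(e_b-\Pi e_b)$. Then $\langle\beta,Z\rangle=\pm h'Z_b$ and $\|\beta\|\le h'$. Markov's inequality yields
$$\Pr[\pm Z_b\ge h']\le3e^{-\pi h'^2/s^2}\le\frac{3}{7D^2}.$$
A union bound over at most $2D^2$ events proves the claim. ∎

### B.3 Rounding

Fix $\zeta$ as in Claim 2, and let $y$ satisfy the hypotheses of (ii). Apply vector rounding to the vectors $\Pi w_a$. We obtain integers $\hat y_a\in\{\lfloor y_a\rfloor,\lceil y_a\rceil\}$ such that
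$$v=\sum_a(y_a-\hat y_a)w_a\qquad\text{satisfies}\qquad\|\Pi v\|_\infty=O(\log D).$$
Because $\sum_ay_aw_a$ is integral, so is $v$.

By Claim 3, there is $v'\in\Lambda'$ with $\|v-\Pi v+v'\|_\infty\le h'$. Thus $u=v+v'$ is an integer vector with
$$\|u\|_\infty\le h'+O(\log D)=O(\log^{5/2}D).$$
This bound depends only on $D$. Let $R$ be an integer that is at least this bound.

Since $Av'=0$ and $Aw_a=a$, we have $Au=\sum_a(y_a-\hat y_a)a$. Therefore
$$\sum_ay_aa=\sum_{a\in\mathcal M'\setminus B}\hat y_aa+\sum_{b\in B}(\hat y_b+u_b)\,b.$$
All coefficients on the right are integers. They are nonnegative because $\hat y_a\ge0$ and $\hat y_b\ge R\ge|u_b|$. This proves (ii) and completes the proof of Lemma 7. ∎

## C Conclusion

Together with the results of [5] for few machines, Theorems 1 and 2 determine the complexity of approximating $P||\sum_iC_i^q$ under ETH. For $m=\Theta(\epsilon^{-\theta})$ with $0<\theta<1$, the optimal power of $1/\epsilon$ in the exponent is $\min\{\theta,1-\theta\}$. For $\theta\ge1$, polynomial time suffices.

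The lower-order factors remain open. In particular, we do not know whether additive error $1/K$ can be achieved in time $2^{O(K)}|I|^{O(1)}$.
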